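\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gon}{gon}

\title{Brill--Noether existence for almost all planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker conjectured that a finite graph has a divisor of degree $d$ and rank at least $r$ whenever the Brill--Noether number is nonnegative. We prove the conjecture, together with its refinement for marked graphs, for every graph that has small edge separators and linearly many leaf blocks. It follows that the conjecture holds, in all ranks, for almost every planar graph and for all of its subdivisions. We obtain the same conclusion for the gonality conjecture in every addable proper minor-closed class. The general conjecture remains open.
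\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}

This paper concerns the existence of divisors of prescribed degree and rank on a finite graph. We show that almost every planar graph, with arbitrary integer edge lengths, has all the divisors predicted by Brill--Noether theory. This is a partial result: we do not settle the problem for all graphs, nor for all planar graphs.

A smooth projective curve of genus $g$ has a divisor of degree $d$ and rank at least $r$ whenever
\[
g-(r+1)(g-d+r)\ge0,
\]
see \cite{KL}. After Baker and Norine proved the Riemann--Roch theorem for graphs \cite{BN}, Baker conjectured that the same statement holds for every finite graph of genus $g$ \cite[Conjecture 3.9(1)]{B}. The case $r=1$ says that the gonality is at most $\lfloor (g+3)/2\rfloor$, and is called the gonality conjecture. Pflueger and Solomon proposed a refinement for graphs with a marked vertex, in which the pair $(r,d)$ is replaced by a partition \cite[Conjecture 1.8]{PS}.

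Specialization from curves produces the desired divisors on some subdivision of the graph \cite{B}. Christ and Ma bounded the order of this subdivision \cite{CM}, and Draisma and Vargas gave a combinatorial construction in rank one \cite{DV}. The difficulty is to return to the original graph, since subdividing can lower the gonality \cite{DSW}. A proof of the conjecture was proposed in \cite{C}, but it has a gap at this point; see \cite{BJ,CM}.

The conjecture is known in genus at most five \cite{AR}, for complete graphs \cite{CL}, and for cactus graphs \cite{D}. Manjunath obtained approximate versions for dense graphs \cite{M1} and, in degrees close to $g-1$, for several families of expanders and for random regular graphs \cite{M2}. We refer to \cite{M2} for a recent account. His methods need the graph to be well connected. Here we treat graphs with small separators, and our hypotheses do not involve the lengths of the edges.

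\subsection{The results}

A \emph{leaf block} of a graph $G$ is a block of positive genus that contains exactly one cut vertex of $G$. We write $\ell(G)$ for the number of leaf blocks.

Our argument has two parts. The first is an intersection theorem. In the Jacobian of a curve, translates of the loci $\pm W_d$ of effective classes have a common point as soon as their codimensions add up to at most $g$. Theorem \ref{thm:intersection} gives a common point in the finite Jacobian of a graph, at a cost proportional to the size of a suitable edge cut. To prove it, we describe each piece of the graph by its quasistable divisors, match the pieces with Brouwer's fixed point theorem, and round.

The second part recovers this cost. Divisors supported away from the leaf blocks are more special than their degree suggests, because only the leaf blocks that meet a given test divisor need any chips. This phenomenon is familiar from trees of loops \cite{KKW}. When there are enough leaf blocks, the gain exceeds the cost, and we obtain the conjectured bounds with no error term. The next statement is Theorem \ref{thm:main}.

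\begin{thmA}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $G$ be a graph of genus $g\ge1$, treewidth $w$ and maximum valence $\kappa$. If $\ell(G)\ge\eps g$ and $\kappa(w+1)\le\eta g$, then $G$ satisfies the conjecture of Pflueger and Solomon at every vertex. In particular, $G$ satisfies Baker's conjecture for all $r$ and $d$.
\end{thmA}

In rank one no rounding is needed. We can then drop the hypothesis on the valences and use far fewer leaf blocks. The next statement is Theorem \ref{thm:gonality}.

\begin{thmB}
Let $G$ be a graph of genus $g\ge1$ and treewidth $w$. If
\[
\ell(G)\ge 6(w+1)(\lfloor\log_2g\rfloor+1)^2,
\]
then $\gon(G)\le g/2$.
\end{thmB}

For example, a planar counterexample to the gonality conjecture has $O(\sqrt g\log^2g)$ leaf blocks; see Remark \ref{rem:minor}.

A minor-closed class is \emph{proper} if it omits some graph, and \emph{addable} if all its excluded minors are $2$-connected. Planar graphs form such a class. The next statement is Theorem \ref{thm:random}.

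\begin{thmC}
Let $G_n$ be chosen uniformly among the connected simple planar graphs on $\{1,\dots,n\}$. With probability tending to $1$, every subdivision of $G_n$, including $G_n$ itself, satisfies the conjectures of Baker and of Pflueger and Solomon. For the gonality conjecture, the same holds in every addable proper minor-closed class.
\end{thmC}

\section{Background on graphs}

\subsection{Divisors on graphs}

A \emph{graph} is finite and has no loops. It may have multiple edges, and it is connected unless we say otherwise. The \emph{genus} of $G$ is $g=|E(G)|-|V(G)|+1$. For $U\subset V(G)$, we let $e(U)$ be the number of edges with both ends in $U$.

A \emph{divisor} is a function $D\colon V(G)\to\Z$, also written $\sum_vD(v)v$. We put $D(U)=\sum_{v\in U}D(v)$ and $\deg D=D(V(G))$. The Laplacian of a function $f$ on $V(G)$ is
\[
\Delta f(v)=\sum_{e=vu}\bigl(f(v)-f(u)\bigr).
\]
We write $D\sim D'$ if $D-D'=\Delta f$ for an integer-valued function $f$. We call $D$ \emph{winnable} if it is equivalent to an effective divisor. The \emph{rank} $r(D)$ is the largest $r$ such that $D-E$ is winnable for every effective $E$ of degree $r$, and it is $-1$ if $D$ is not winnable. The \emph{gonality} $\gon(G)$ is the least degree of a divisor of positive rank. The canonical divisor is $K_G=\sum_v(\val(v)-2)v$.

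\begin{Thm}[\cite{BN}]\label{thm:RR}
For every divisor $D$ we have $r(D)-r(K_G-D)=\deg D-g+1$. In particular, $r(K_G)=g-1$, and every divisor of degree at least $g$ is winnable.
\end{Thm}

\begin{Thm}[{\cite[Section 4]{ABKS}}]\label{thm:orient}
For every divisor $D$ of degree $g-1$ there is an orientation of $G$ such that
\[
D\sim\sum_{e\in E(G)}\operatorname{head}(e)-\sum_{v\in V(G)}v .
\]
\end{Thm}

\subsection{Marked graphs}

Let $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ be a partition, and let $\lambda^*$ be its transpose. The \emph{cells} of $\lambda$ are the pairs $(i,j)$ of nonnegative integers with $j<\lambda_i$. Their number is $|\lambda|$.

\begin{Def}\label{def:realize}
Let $G$ be a graph of genus $g$ with a marked vertex $q$. A divisor $D$ of degree $g$ \emph{realizes} $\lambda$ if
\begin{equation}\label{eq:cell}
r\bigl(D+(i-j-1)q\bigr)\ge i
\end{equation}
for every cell $(i,j)$ of $\lambda$.
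\end{Def}

In the terminology of \cite{PS}, this says that the Weierstrass partition of $D$ at $q$ contains $\lambda$. The conjecture of Pflueger and Solomon states that every partition with $|\lambda|\le g$ is realized.

This implies Baker's conjecture. Indeed, if $g-d+r\le0$, every divisor of degree $d$ has rank at least $r$ by Theorem \ref{thm:RR}. Otherwise, let $\lambda$ be the rectangle with $r+1$ rows of length $g-d+r$, and apply \eqref{eq:cell} to the cell $(r,g-d+r-1)$.

\begin{Rem}\label{rem:dual}
The divisor $D^*=K_G-D+2q$ also has degree $g$, and $D^{**}=D$. By Theorem \ref{thm:RR}, inequality \eqref{eq:cell} is equivalent to
\begin{equation}\label{eq:dualcell}
r\bigl(D^*+(j-i-1)q\bigr)\ge j.
\end{equation}
Hence $D$ realizes $\lambda$ if and only if $D^*$ realizes $\lambda^*$.
\end{Rem}

\subsection{Leaf blocks and separators}\label{sec:leaves}

Let $L_1,\dots,L_p$ be distinct leaf blocks of $G$, with cut vertices $c_1,\dots,c_p$. The associated \emph{core} is the graph $H$ obtained by deleting, for each $s$, the vertices of $L_s$ other than $c_s$. Its genus is the genus of $G$ minus the sum of the genera of the $L_s$. Let $\rho\colon V(G)\to V(H)$ be the map that fixes $V(H)$ and sends $V(L_s)$ to $c_s$.

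We regard divisors on $H$ and on $L_s$ as divisors on $G$. Divisors that are equivalent on one of these subgraphs are equivalent on $G$, because a function on the subgraph extends to $G$ with no change along the remaining edges. Counting valences gives
\begin{equation}\label{eq:canonical}
K_G=K_H+\sum_{s=1}^p(K_{L_s}+2c_s).
\end{equation}

\begin{Lem}\label{lem:leaves}
Assume that every $L_s$ has genus at most $h$. Let $A$ be a divisor on $H$, and let $E$ be an effective divisor on $G$. If $A-(h+1)\rho_*E$ is winnable on $H$, then $A-E$ is winnable on $G$.
\end{Lem}

\begin{proof}
It suffices to show that $(h+1)\rho(v)-v$ is winnable on $G$ for every vertex $v$. If $v\in V(H)$, this divisor is effective. If $v\in V(L_s)$, it is a divisor of degree $h$ on $L_s$, and Theorem \ref{thm:RR} applies.
\end{proof}

We use treewidth only through the following standard fact.

\begin{Lem}\label{lem:separator}
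Let $H$ be a graph of treewidth at most $w$, let $R\subset E(H)$, and let $s\ge1$ be an integer. There is a set $Z$ of at most $s(w+1)$ vertices such that each component of $H-Z$ is incident with at most $|R|/(s+1)$ edges of $R$.
\end{Lem}

\begin{proof}
Fix a rooted tree decomposition of width at most $w$. Assign each edge of $R$ to a node whose bag contains both of its ends. As long as the remaining tree carries more than $|R|/(s+1)$ edges, select a lowest node whose remaining subtree carries more than this number, and discard that subtree. At most $s$ nodes are selected. Let $Z$ be the union of their bags.

After the selected nodes are removed from the original tree, each component carries at most $|R|/(s+1)$ edges. The nodes whose bags meet a given component of $H-Z$ form a subtree that contains no selected node. The lemma follows.
\end{proof}

\section{Quasistability on graphs with legs}

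A \emph{graph with legs} $\Gamma$ is a possibly disconnected graph together with a finite set of \emph{legs}, where each leg $t$ is attached to a vertex $v_t$. We require that every component carry a leg. The valence of a vertex includes its legs. For $U\subset V(\Gamma)$, we let $\delta(U)$ be the number of edges with exactly one end in $U$ plus the number of legs attached to $U$. For a vector $a$ indexed by the legs, we put $[a]=\sum_ta_tv_t$.

The Laplacian of $\Gamma$ is the operator
\[
Mf(v)=\sum_{e=vu}\bigl(f(v)-f(u)\bigr)+\sum_{t:\,v_t=v}f(v).
\]
It is symmetric. It is positive definite because every component carries a leg. For every $U$,
\begin{equation}\label{eq:cut}
(Mf)(U)=\sum_{\substack{e=vu\\ v\in U,\ u\notin U}}\bigl(f(v)-f(u)\bigr)+\sum_{t:\,v_t\in U}f(v_t),
\end{equation}
and the right-hand side has exactly $\delta(U)$ terms.

\begin{Def}\label{def:qs}
A divisor $B$ on $\Gamma$ is \emph{quasistable} if
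\[
e(U)-|U|<B(U)\le e(U)-|U|+\delta(U)
\]
for every nonempty $U\subset V(\Gamma)$.
\end{Def}

Taking $|U|=1$, we see that quasistable divisors are effective and that there are finitely many of them. If the legs are joined to one new vertex, Definition \ref{def:qs} becomes a case of the quasistability of Esteves \cite{E}. The next lemma is therefore known; see \cite{E,AP,ABKS}. We include the short proof by minimization of a quadratic function, an approach that goes back to Oda and Seshadri \cite{OS}.

\begin{Lem}\label{lem:exist}
For every divisor $A$ on $\Gamma$ there is a unique $f\colon V(\Gamma)\to\Z$ such that $A+Mf$ is quasistable.
\end{Lem}

\begin{proof}
Put $\mu(v)=\val(v)/2-1$, so that $\mu(U)=e(U)-|U|+\delta(U)/2$. The function
\[
Q(f)=\tfrac12\langle f,Mf\rangle+\langle A-\mu,f\rangle
\]
attains its minimum over integer-valued functions at finitely many points. Choose a minimizer $f$ with $\sum_vf(v)$ maximal, and put $B=A+Mf$. For nonempty $U$ we have
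\[
Q(f\pm\one_U)-Q(f)=\pm(B-\mu)(U)+\delta(U)/2 .
\]
This number is positive for the upper sign and nonnegative for the lower sign. Hence $B$ is quasistable. Uniqueness follows from Lemma \ref{lem:compare}(1) below, applied in both directions with $c=0$ and $E=0$.
\end{proof}

\begin{Lem}\label{lem:compare}
Let $B$ and $B'$ be quasistable divisors with
\[
B'-B=Mf-[c]-E,
\]
where $f$ is integer-valued, all entries of $c$ lie in $\{0,1\}$, and $E$ is effective.
\begin{enumerate}
\item We have $f\ge0$.
\item If $E=0$, then $f\le1$.
\item If $c=0$, then $f(v_t)\le\deg E$ for every leg $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Definition \ref{def:qs}, every nonempty $U$ satisfies
\begin{equation}\label{eq:close}
|(B'-B)(U)|\le\delta(U)-1.
\end{equation}
If $U=\{f\le-1\}$ is nonempty, then \eqref{eq:cut} gives $(B'-B)(U)\le(Mf)(U)\le-\delta(U)$. This contradicts \eqref{eq:close} and proves (1).

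If $E=0$ and $U=\{f\ge2\}$ is nonempty, then \eqref{eq:cut} gives $(Mf-[c])(U)\ge\delta(U)$. This contradicts \eqref{eq:close} and proves (2).

For (3), put $U=\{f\ge1\}$. We may assume that $v_t\in U$. The $\delta(U)$ terms in \eqref{eq:cut} are positive integers, and by \eqref{eq:close} their sum is at most $\delta(U)-1+\deg E$. So each of them, and in particular $f(v_t)$, is at most $\deg E$.
\end{proof}

\section{Divisors on graphs with small cuts}

\subsection{Intersecting translates of effective loci}

For a set $U$ of vertices of a graph, put
\[
\gamma(U)=e(U)-|U|+1.
\]
If $U$ induces a connected subgraph, this is its genus.

\begin{Thm}\label{thm:intersection}
Let $H$ be a graph of genus $g_H$. Let $V(H)=V_1\sqcup\dots\sqcup V_n$ be a partition into $n\ge2$ nonempty sets, and let $k$ be the number of edges joining different parts. Let $m\ge0$ be an integer, let $\sigma_1,\dots,\sigma_n\in\{\pm1\}$, and let $A_1,\dots,A_n$ be divisors with
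\begin{equation}\label{eq:degree}
\deg A_j\ge g_H-\gamma(V_j)+(2m+3)k.
\end{equation}
Then there is a divisor $X$ of degree $0$ such that $A_j+\sigma_jX-E$ is winnable for every $j$ and every effective divisor $E$ of degree at most $m$ supported outside $V_j$.
\end{Thm}

\begin{proof}
Let $T$ be the set of the $2k$ oriented edges that join different parts. For $t\in T$, let $v_t$ be its tail and $\bar t$ the opposite edge. Put $T_j=\{t:v_t\in V_j\}$, and write $[x]=\sum_{t\in T}x_tv_t$ for $x\in\R^T$.

Let $\Gamma_j$ be the following graph with legs. Its vertex set is $V(H)\setminus V_j$. Its edges are the edges of $H$ that have both ends in one part $V_i$ with $i\ne j$. Its legs are the elements of $T\setminus T_j$. Every component carries a leg because $H$ is connected. Let $M_j$ be the Laplacian of $\Gamma_j$.

We extend functions on $V(\Gamma_j)$ by zero on $V_j$, and vectors in $\R^{T\setminus T_j}$ by zero on $T_j$. For such a function $F$ and such a vector $a$, comparing the two Laplacians at each vertex gives
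\begin{equation}\label{eq:glue}
\Delta F+[\varphi]=M_jF-[a],\qquad\text{where }\varphi_t=F(v_{\bar t})-a_t\ \text{ for }t\in T.
\end{equation}
Finally, put
\[
Y=-\sum_j\sigma_jA_j|_{V_j}\qquad\text{and}\qquad C_j=A_j+\sigma_jY.
\]
The divisor $C_j$ vanishes on $V_j$. We will find $X$ in the form $Y+[x']$ with $x'\in\Z^T$.

\smallskip
\emph{Step 1: the chips needed along the cut.} For $a\in\Z^{T\setminus T_j}$, Lemma \ref{lem:exist} gives a unique integer-valued $F$ such that
\[
B=C_j-[a]+M_jF
\]
is quasistable on $\Gamma_j$. Let $\Phi_j(a)\in\Z^T$ be the corresponding vector $\varphi$ in \eqref{eq:glue}. Then $C_j+[\Phi_j(a)]\sim B$ on $H$. The graph $\Gamma_j$ has $|E(H)|-k-e(V_j)$ edges and at most $2k$ legs. So Definition \ref{def:qs}, with $U=V(\Gamma_j)$, gives
\begin{equation}\label{eq:total}
\deg C_j+\sum_{t\in T}\Phi_j(a)_t=\deg B\le g_H-\gamma(V_j)+k.
\end{equation}

Let $E$ be as in the statement. Choose $F'$ such that $B'=C_j-E-[a]+M_jF'$ is quasistable, and let $\varphi'$ be the corresponding vector. Then $C_j-E+[\varphi']\sim B'\ge0$. Moreover,
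\[
\varphi'_t-\Phi_j(a)_t=(F'-F)(v_{\bar t})\le m.
\]
Indeed, this difference is zero if $\bar t\in T_j$, and otherwise Lemma \ref{lem:compare}(3) applies to the leg $\bar t$. We conclude that, for $y\in\Z^T$,
\begin{equation}\label{eq:enough}
y\ge\Phi_j(a)+m\one\quad\Longrightarrow\quad C_j+[y]-E\text{ is winnable}.
\end{equation}

\smallskip
\emph{Step 2: a continuous extension.} For $a\in\R^{T\setminus T_j}$, put
\[
\wt\Phi_j(a)=\int_0^1\Phi_j(\lfloor a+u\one\rfloor)\,du,
\]
where the floor is taken in each coordinate of $T\setminus T_j$. This function is continuous by dominated convergence, and it satisfies the inequality in \eqref{eq:total}.

For $0\le u<1$, the entries of $\lfloor a+u\one\rfloor-\lfloor a\rfloor$ lie in $\{0,1\}$. By Lemma \ref{lem:compare}(1) and (2), so do the values of the difference of the corresponding functions $F$. Hence
\begin{equation}\label{eq:round}
|\wt\Phi_j(a)_t-\Phi_j(\lfloor a\rfloor)_t|\le1\qquad\text{for all }t\in T.
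\end{equation}

Let $\Lambda_j(a)$ be the vector $\varphi$ in \eqref{eq:glue} that corresponds to the real function $M_j^{-1}[a]$. The map $\Lambda_j$ is linear. By \eqref{eq:glue} it satisfies
\begin{equation}\label{eq:linear}
\Delta(M_j^{-1}[a])=-[\Lambda_j(a)].
\end{equation}
In particular, its image lies in the hyperplane $\R^T_0$ of vectors with sum zero. In Step 1 we had $F=M_j^{-1}([a]+B-C_j)$, where $B$ ranges over a finite set. Therefore $\wt\Phi_j-\Lambda_j$ is bounded.

\smallskip
\emph{Step 3: matching the $n$ conditions.} We claim that the linear map
\[
\Lambda\colon\prod_{j=1}^n\R^{T\setminus T_j}\longrightarrow(\R^T_0)^{n-1},\qquad
(a^1,\dots,a^n)\longmapsto\bigl(\sigma_j\Lambda_j(a^j)-\sigma_1\Lambda_1(a^1)\bigr)_{j=2}^n
\]
is surjective. The source has dimension $(n-1)|T|$ and the target has dimension $(n-1)(|T|-1)$. So it suffices to show that the kernel has dimension at most $n-1$.

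Let $(a^j)$ lie in the kernel. Let $z$ be the common value of the vectors $\sigma_j\Lambda_j(a^j)$, and put $F_j=\sigma_jM_j^{-1}[a^j]$. By \eqref{eq:linear}, all the $F_j$ have the same Laplacian, so they differ by constants. Since $F_j$ vanishes on $V_j$, the function $F_1$ is constant on each part and zero on $V_1$. Its $n-1$ remaining values determine all the $F_j$. By the definition of $\Lambda_j$,
\[
z_t=F_j(v_{\bar t})-\sigma_ja^j_t\qquad\text{for all $j$ and $t$}.
\]
Choosing $j$ with $t\in T_j$, we see that the $F_j$ determine $z$. Then the same equations determine all the $a^j$. This proves the claim.

Let $\pi\colon\R^T\to\R^T_0$ be the orthogonal projection. Define $\Psi$ by the same formula as $\Lambda$, with $\pi\circ\wt\Phi_j$ in place of $\Lambda_j$. By Step 2, the map $\Psi-\Lambda$ is continuous and bounded. Let $S$ be a linear right inverse of $\Lambda$. By Brouwer's theorem, the map $y\mapsto-(\Psi-\Lambda)(Sy)$ has a fixed point $y$, and then $\Psi(Sy)=0$.

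Write $Sy=(a^1,\dots,a^n)$. The vectors $\sigma_j\wt\Phi_j(a^j)$ agree modulo $\R\one$. Hence there are $x\in\R^T$ and $\theta_1,\dots,\theta_n\in\R$ with
\[
\sum_tx_t=-\deg Y\qquad\text{and}\qquad\sigma_jx=\wt\Phi_j(a^j)+\theta_j\one .
\]

\smallskip
\emph{Step 4: rounding.} Summing coordinates and using \eqref{eq:total}, we obtain
\[
\deg A_j=\deg C_j+\sigma_j\sum_tx_t\le g_H-\gamma(V_j)+k+2k\theta_j.
\]
So \eqref{eq:degree} gives $\theta_j\ge m+1$. The sum of the entries of $x$ is an integer. Thus there is $x'\in\Z^T$ with the same sum and with $|x'_t-x_t|<1$ for all $t$. By \eqref{eq:round},
\[
\sigma_jx'_t>\wt\Phi_j(a^j)_t+m\ge\Phi_j(\lfloor a^j\rfloor)_t+m-1.
\]
The outer terms are integers, so $\sigma_jx'\ge\Phi_j(\lfloor a^j\rfloor)+m\one$.

The divisor $X=Y+[x']$ has degree $0$ and satisfies $A_j+\sigma_jX=C_j+[\sigma_jx']$. The theorem now follows from \eqref{eq:enough}.
\end{proof}

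\subsection{The case of two parts}

With two parts, the matching can be done directly over the integers. The cost then depends only on the number of vertices in the separator.

\begin{Def}
A \emph{splitting} of a graph $H$ consists of a partition $E(H)=E_0\sqcup E_1$ and a nonempty set $Z\subset V(H)$ that contains every vertex incident with both $E_0$ and $E_1$. We let $W_i$ be the set of vertices outside $Z$ that are incident with $E_i$, and we put $n_i=|E_i|-|W_i|$.
\end{Def}

\begin{Prop}\label{prop:two}
Given a splitting of $H$ and an integer $m\ge0$, there is a divisor $D$ of degree $\max(n_0,n_1)+m|Z|$ such that $D-mv$ is winnable for every vertex $v$.
\end{Prop}

\begin{proof}
We identify a set of vertices with the sum of its elements. For an orientation of $H$, put
\[
P_0=\sum_{e\in E_0}\operatorname{tail}(e)-W_0,\qquad P_1=\sum_{e\in E_1}\operatorname{head}(e)-W_1 .
\]
The divisor $P_1-P_0$ differs from $\sum_{e\in E(H)}\operatorname{head}(e)$ by a divisor that does not depend on the orientation. Fix $z_0\in Z$. By Theorem \ref{thm:orient}, we can choose the orientation so that $P_1-P_0\sim(n_1-n_0)z_0$. Then the two divisors
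\[
P_i+\bigl(\max(n_0,n_1)-n_i\bigr)z_0+mZ,\qquad i=0,1,
\]
are equivalent. Let $D$ be one of them.

We claim that $P_i-E+(\deg E)Z$ is winnable for every effective divisor $E$ supported on $W_i$. This implies the proposition: take $E=mv$ if $v\in W_i$, and $E=0$ if $v\in Z$. By reversing the orientation, we may assume that $i=1$.

Regard the subgraph induced on $W_1$ as a graph with legs, with one leg for each edge from $W_1$ to $Z$. Choose $f$ such that $P_1|_{W_1}-E+Mf$ is quasistable, and extend $f$ by zero. The divisor $P_1-E+\Delta f$ is nonnegative on $W_1$ and zero on $W_0$. It remains to show that it is at least $-\deg E$ at each $z\in Z$.

Put $U=\{f\ge1\}$. If $U$ is empty, then $\Delta f(z)\ge0$ and we are done. Otherwise, for each edge $e$ of $H$ with exactly one end in $U$, let $s_e\ge1$ be the absolute difference of $f$ along $e$. Let $\iota_e$ be $1$ if the head of $e$ lies in $U$, and $0$ otherwise. We have $P_1(U)=e(U)-|U|+\sum_e\iota_e$. So \eqref{eq:cut} and the upper inequality in Definition \ref{def:qs} give
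\[
\sum_e(s_e-1+\iota_e)\le\deg E.
\]
Every term of this sum is nonnegative. Now sum only over the edges between $U$ and $z$:
\[
P_1(z)+\Delta f(z)\ge\sum_e(1-\iota_e)-\sum_es_e\ge-\deg E.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:bisect}
Let $H$ be a graph of genus $g_H$ and treewidth at most $w$. Let $\beta\ge1$ be an integer with $g_H<2^\beta$. Then $H$ has a splitting with $|Z|\le(w+1)\beta$ and $n_0,n_1\le g_H/2+|Z|$.
\end{Lem}

\begin{proof}
Fix a spanning tree. Define the \emph{weight} of a set of edges to be the number of its edges outside the tree. We maintain a partition $E(H)=E_0\sqcup E_1\sqcup R$ in which $E_0$ and $E_1$ have weight at most $g_H/2$, and a set $Z$ containing every vertex incident with two of the three parts. Initially $R=E(H)$ and $Z=\emptyset$.

Suppose that $R$ has weight at least $2$. Apply Lemma \ref{lem:separator} with $s=1$ to the edges of $R$ outside the tree, and add the resulting set $Z'$ to $Z$. Divide $R$ into classes as follows. The edges of $R$ incident with one component of $H-Z'$ form a class, and each edge of $R$ with both ends in $Z'$ forms a class by itself. Each class has at most half the weight of $R$, and two classes share only vertices of $Z'$.

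Move the classes to $E_0$ one at a time, as long as the weight of $E_0$ stays at most $g_H/2$. If all of them fit, the new $R$ is empty. Otherwise the first class that does not fit becomes the new $R$, and the remaining classes go to $E_1$. In that case $E_0\cup R$ has weight greater than $g_H/2$, so $E_1$ has weight less than $g_H/2$.

After fewer than $\beta$ rounds, $R$ has weight at most $1$. Add $R$ to $E_0$, and add a vertex to $Z$ if $Z$ is empty. Each $E_i$ has at most $g_H/2+1$ edges outside the tree, and at most $|W_i|+|Z|-1$ edges in the tree. This gives the bound on $n_i$.
\end{proof}

\section{Brill--Noether existence via leaf blocks}

\subsection{Divisors of all ranks}

\begin{Thm}\label{thm:main}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $G$ be a graph of genus $g\ge1$, treewidth $w$ and maximum valence $\kappa$. Assume that $\ell(G)\ge\eps g$ and $\kappa(w+1)\le\eta g$. Then, for every marked vertex $q$, every partition $\lambda$ with $|\lambda|\le g$ is realized by a divisor on $G$.
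\end{Thm}

\begin{proof}
We may assume that $\eps\le1$. The hypotheses give $g\ge1/\eta$, so by taking $\eta$ small we may assume that $g$ is large in terms of $\eps$. By Remark \ref{rem:dual}, we may also assume that $\lambda_0\ge\lambda_0^*$.

\smallskip
\emph{Step 1: the core.} The genera of the leaf blocks add up to at most $g$. So at least $\eps g/2$ leaf blocks have genus at most $2/\eps$, and at least $\eps^2g/4$ of these have the same genus $h$. Put
\[
p=\lfloor\eps^2g/8\rfloor,\qquad L=\lfloor p/2\rfloor,\qquad N=40/\eps^2 .
\]
For large $g$ we have
\begin{equation}\label{eq:constants}
L\ge2g/N\qquad\text{and}\qquad p\le g/(2h^2).
\end{equation}
Choose $p$ leaf blocks $L_1,\dots,L_p$ of genus $h$ such that $q$ belongs to the associated core $H$. This condition excludes at most one block. We use the notation of Section \ref{sec:leaves}. The genus of $H$ is $g_H=g-ph$.

We will take for $D$ a divisor of degree $g$ supported on $H$. For such a divisor, put
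\[
D^\sharp=K_H-D+2q+(h+1)\sum_{s=1}^pc_s .
\]
This is a divisor of degree $g_H+p$ on $H$. By \eqref{eq:canonical},
\begin{equation}\label{eq:sharp}
D^*=D^\sharp+\sum_{s=1}^p\bigl(K_{L_s}-(h-1)c_s\bigr).
\end{equation}
Each term of the sum is winnable, because $K_{L_s}$ has rank $h-1$ on $L_s$.

\smallskip
\emph{Step 2: cells near the origin.} Every divisor $D$ of degree $g$ supported on $H$ satisfies \eqref{eq:cell} whenever $i,j<L$. Indeed, let $E$ be an effective divisor of degree $i$ on $G$. The divisor $D+(i-j-1)q-(h+1)\rho_*E$ has degree
\[
g_H+ph-hi-j-1\ge g_H+ph-(h+1)L\ge g_H.
\]
So it is winnable on $H$, and Lemma \ref{lem:leaves} applies.

Call a row or column of $\lambda$ a \emph{long line} if it has more than $L$ cells. Let $n$ be the number of long lines. By \eqref{eq:constants}, we have $n\le2g/L\le N$.

If $n\le1$, the only possible long line is row $0$, and $D=gq$ realizes $\lambda$. Indeed, $D-(j+1)q$ is effective for every cell $(0,j)$, and all other cells have $i,j<L$. From now on we assume that $n\ge2$.

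\smallskip
\emph{Step 3: the gain.} Define the \emph{demand} of a long row $i$ to be $\max(\lambda_i-ph,0)$, and the demand of a long column $j$ to be $\max(\lambda_j^*-p,0)$. We claim that the sum $\Sigma$ of all demands satisfies
\begin{equation}\label{eq:gain}
\Sigma\le g_H-L+N^2.
\end{equation}

Suppose first that $\lambda_0\ge ph$. The lengths of the long lines add up to at most $g+N^2$. The demand of row $0$ is its length minus $ph$. There is another long line, and its demand is at most its length minus $L$. This gives \eqref{eq:gain}.

Suppose next that $\lambda_0<ph$. Then every long row has demand $0$. Every column has length less than $ph$, so the demand of a long column is at most $1-1/h$ times its length. By \eqref{eq:constants},
\[
\Sigma\le g-g/h\le g-2ph\le g_H-L.
\]

\smallskip
\emph{Step 4: a partition of the core.} Put $m=\lceil(2/\eps+1)N\rceil$ and $s_0=\lceil2N^2\rceil$. These numbers depend only on $\eps$. Apply Lemma \ref{lem:separator} to $H$, with $s=s_0$ and with $R$ the complement of a spanning tree. Delete all the edges incident with the resulting set $Z$, and let $b$ be their number. Then
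\[
b\le s_0(w+1)\kappa\le s_0\eta g.
\]
Call the components of the remaining graph \emph{pieces}. There are at most $b+1$ pieces. Each has genus at most $g/s_0\le L/(4N)$, and their genera add up to at least $g_H-b$. If $U$ is the vertex set of a union of pieces of total genus $y$, then $\gamma(U)\ge y-b$.

We fix $\eta$ so small that
\begin{equation}\label{eq:eta}
N^2+b+N(2m+4)b\le L/2.
\end{equation}
This is possible because $L\ge2g/N$, while $b\le s_0\eta g$ and $1\le\eta g$.

For each long line in turn, collect unused pieces until their total genus exceeds the demand of the line plus $(2m+4)b$. By \eqref{eq:gain} and \eqref{eq:eta}, the total genus required for all the lines is at most
\[
\Sigma+N\Bigl((2m+4)b+\frac L{4N}\Bigr)<g_H-b.
\]
So we do not run out of pieces. Add the leftover pieces to any one of the collections.

We have obtained a partition of $V(H)$ into nonempty parts indexed by the long lines. The number $k$ of edges joining different parts is at most $b$. For each long line, the corresponding part $U$ satisfies
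\begin{equation}\label{eq:parts}
\gamma(U)\ge(\text{demand of the line})+(2m+3)k.
\end{equation}

\smallskip
\emph{Step 5: the divisor.} We apply Theorem \ref{thm:intersection} to this partition. To a long row $i$ we assign the sign $+1$ and the divisor $(g-\lambda_i)q$, which has degree $g_H-(\lambda_i-ph)$. To a long column $j$ we assign the sign $-1$ and the divisor $(gq)^\sharp-\lambda_j^*q$, which has degree $g_H-(\lambda_j^*-p)$. Condition \eqref{eq:degree} follows from \eqref{eq:parts}.

Let $X$ be the divisor given by the theorem, and put $D=gq+X$. Then $D^\sharp=(gq)^\sharp-X$. So, for every effective divisor $E'$ on $H$ of degree at most $m$, the following hold.
\begin{enumerate}
\item[(a)] If $E'$ avoids the part of the long row $i$, then $D-\lambda_iq-E'$ is winnable on $H$.
\item[(b)] If $E'$ avoids the part of the long column $j$, then $D^\sharp-\lambda_j^*q-E'$ is winnable on $H$.
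\end{enumerate}

Let $(i,j)$ be a cell of $\lambda$. By Step 2, we may assume that $j\ge L$ or $i\ge L$.

Suppose that $j\ge L$. Then the rows $0,\dots,i$ are long, so $i<N$. Let $E$ be an effective divisor of degree $i$ on $G$, and put $E'=(h+1)\rho_*E$. This divisor has degree at most $m$ and is supported on at most $i$ vertices. So it avoids the part of some row $i'\le i$. Since $\lambda_{i'}\ge j+1$, statement (a) shows that $D+(i-j-1)q-E'$ is winnable on $H$. Lemma \ref{lem:leaves} now gives \eqref{eq:cell}.

Suppose that $i\ge L$. The same argument, with the columns $0,\dots,j$ and statement (b), shows that $D^\sharp+(j-i-1)q$ has rank at least $j$ on $G$. By \eqref{eq:sharp}, this gives \eqref{eq:dualcell}, which is equivalent to \eqref{eq:cell}. Therefore $D$ realizes $\lambda$.
\end{proof}

\subsection{Divisors of rank one}

\begin{Thm}\label{thm:gonality}
Let $G$ be a graph of genus $g\ge1$ and treewidth $w$, and put $\beta=\lfloor\log_2g\rfloor+1$. If $\ell(G)\ge6(w+1)\beta^2$, then $\gon(G)\le g/2$.
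\end{Thm}

\begin{proof}
The genus of each leaf block lies in one of the intervals $[2^a,2^{a+1})$ with $0\le a<\beta$. So, for some $a$, at least $6(w+1)\beta$ leaf blocks have genus in this interval. Let $H$ be the core associated with these blocks. Its genus satisfies
\[
g_H\le g-6\cdot2^a(w+1)\beta.
\]
Put $m=2^{a+1}$. By Lemma \ref{lem:bisect} and Proposition \ref{prop:two}, there is a divisor $D$ on $H$ such that $D-mv$ is winnable for all $v\in V(H)$, and
\[
\deg D\le\frac{g_H}2+(m+1)(w+1)\beta\le\frac{g_H}2+3\cdot2^a(w+1)\beta\le\frac g2.
\]
By Lemma \ref{lem:leaves} with $h=m-1$, the divisor $D$ has positive rank on $G$.
\end{proof}

\subsection{Random graphs}

We need three published results.

\begin{Thm}[\cite{AST}]\label{thm:AST}
A graph on $n$ vertices with no $K_t$ minor has treewidth at most $t^{3/2}\sqrt n$.
\end{Thm}

\begin{Thm}[\cite{MSW1,MSW2,NSTW}]\label{thm:pendant}
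Let $\mathcal A$ be an addable proper minor-closed class that contains the triangle. Let $R_n$ be chosen uniformly among the simple, possibly disconnected graphs of $\mathcal A$ on $\{1,\dots,n\}$. Then $R_n$ is connected with probability at least $1/e$. Moreover, there is $\alpha>0$ such that, with probability tending to $1$, the graph $R_n$ has at least $\alpha n$ triangles that are each joined to the rest of the graph by exactly one edge.
\end{Thm}

The papers \cite{MSW1,MSW2} prove this for addable classes with at most $c^nn!$ members on $n$ labelled vertices. This counting condition holds for every proper minor-closed class by \cite{NSTW}.

\begin{Thm}[\cite{MR}]\label{thm:degree}
If $\mathcal A$ is the class of planar graphs, there is a constant $C$ such that $R_n$ has maximum valence at most $C\log n$ with probability tending to $1$.
\end{Thm}

\begin{Rem}\label{rem:minor}
Subdividing edges preserves the genus and the number of leaf blocks. If $g\ge1$, it also preserves the maximum valence. Neither subdividing edges nor attaching trees raises the treewidth $w$ above $\max(w,2)$.

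A graph of genus $g\ge2$ is obtained by these two operations from a minor, possibly with loops, that has at most $2g-2$ vertices. So, by Theorem \ref{thm:AST}, the graphs of genus $g$ in a proper minor-closed class have treewidth $O(\sqrt g)$. By Theorem \ref{thm:gonality}, a counterexample to the gonality conjecture in such a class has $O(\sqrt g\log^2g)$ leaf blocks.
\end{Rem}

\begin{Thm}\label{thm:random}
Let $\mathcal A$ be an addable proper minor-closed class. Let $G_n$ be chosen uniformly among the connected simple graphs of $\mathcal A$ on $\{1,\dots,n\}$. With probability tending to $1$, every subdivision $G$ of $G_n$ has the following properties, where $g$ is the genus of $G$.
\begin{enumerate}
\item We have $\gon(G)\le\lfloor(g+3)/2\rfloor$.
\item If $\mathcal A$ is the class of planar graphs, every partition with $|\lambda|\le g$ is realized at every marked vertex of $G$. In particular, $G$ has a divisor of degree $d$ and rank at least $r$ whenever $r,d\ge0$ and $(r+1)(g-d+r)\le g$.
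\end{enumerate}
\end{Thm}

\begin{proof}
If $\mathcal A$ does not contain the triangle, then $G$ is a tree and $\gon(G)=1$. Assume that $\mathcal A$ contains the triangle. Since $R_n$ is connected with probability at least $1/e$, every property that holds for $R_n$ with probability tending to $1$ does so for $G_n$ as well.

A triangle joined to the rest of a connected graph by exactly one edge is a leaf block. So, by Theorems \ref{thm:AST} and \ref{thm:pendant} and Remark \ref{rem:minor}, with probability tending to $1$ every subdivision $G$ of $G_n$ satisfies
\[
\alpha n\le\ell(G)\le g\le n^2\qquad\text{and}\qquad w=O(\sqrt n),
\]
where the implied constant depends only on $\mathcal A$. For large $n$, Theorem \ref{thm:gonality} applies and gives (1).

In the planar case, Euler's formula gives $g\le2n$, so $\ell(G)\ge(\alpha/2)g$. By Theorem \ref{thm:degree}, with probability tending to $1$ we also have $\kappa(w+1)=O(\sqrt n\log n)$, uniformly over all subdivisions. Since $g\ge\alpha n$, Theorem \ref{thm:main} applies with $\eps=\alpha/2$ for large $n$. This gives (2).
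\end{proof}

\begin{Rem}
The leaf blocks are essential to our proof, since they provide the slack in \eqref{eq:gain} that absorbs the term $(2m+3)k$ in \eqref{eq:degree}. For this reason, the argument does not give the conjectured bounds for $2$-connected graphs.
\end{Rem}

\end{document}
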